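# Complete Anderson Localization on 3D Lattices of Every Spectral Dimension between Two and Three

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Anderson transition on a fractal is widely believed to be controlled by the spectral dimension $d_S$. Recent simulations report a critical disorder and a critical exponent that vary smoothly over $2<d_S\le 3$. We prove that no such law holds in general. For every $d_S\in[2,3]$ we construct a connected subgraph of the cubic lattice whose return probability is comparable to $t^{-d_S/2}$ at every site and time, yet whose states are all localized at every disorder strength. More generally, every connected graph of bounded degree becomes completely localized when its sites are replaced by suitable cells of bounded size. For the cubic lattice, it suffices to delete an arbitrarily small density of sites and bonds, without changing the Gaussian form of classical diffusion. The large-scale geometry of a lattice therefore never guarantees an Anderson transition.

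*Introduction.—* Disorder can stop a quantum particle from spreading [1]. Scaling theory ties the outcome to dimension: any disorder localizes all states for $d\le2$, while for $d>2$ extended states survive up to a critical disorder $W_c>0$ [2]. Recent preprints by OpenAI establish pure point spectrum on $\mathbb Z^2$ at every disorder, and absolutely continuous spectrum on $\mathbb Z^3$ at weak disorder [3]. Extended states are also known on the Bethe lattice [4] and on a hyperbolic lattice [5].

On fractals, the role of $d$ is usually assigned to the spectral dimension, defined through the return probability $P_t(x,x)\sim t^{-d_S/2}$ of a random walk [6]. Li, Tang, Liu and Hu [7] tested this numerically on dielectric-breakdown clusters. They found that $W_c$ rises from $0$ to $16.6$ as $d_S$ goes from $2$ to $3$, with a critical exponent $\nu\approx4.29/d_S+0.08$. Microscopic geometry shifted $W_c$ by about 20% at equal $d_S$, and was judged secondary.

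Rigorous work includes edge localization on regular fractals [8] and a transition at growth dimension two on weighted antitrees [9]. The results closest to ours are two warnings that dimension can mislead. Breuer proved complete localization on trees of arbitrary finite growth dimension [10], using arbitrarily long unbranched chains on which diffusion is one-dimensional. The hierarchical Anderson model is localized even for $d_S>2$ [11], but it has long-range hopping. Neither covers a nearest-neighbor lattice on which diffusion is $d_S$-dimensional everywhere.

Here we settle that case. For every $d_S\in[2,3]$ we construct a connected subgraph of $\mathbb Z^3$ with

$$P_t(x,x)\asymp t^{-d_S/2}\quad\text{for all }x\text{ and }t\ge1,\qquad W_c=0. \tag{1}$$

The symbol $\asymp$ means equality up to constant factors. The conclusion $W_c=0$ comes from a theorem valid for all graphs of bounded degree.

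The proof combines several known ideas: gap opening by graph decoration [12], covering all energies by the gaps of finitely many media [13], barriers [14], the Kunz–Souillard operator [15], and fractional moments [16]. The new step is to build from them one lattice, with cells of bounded size, that is localized at all energies and all disorder strengths at once.

*3D fractal model.—* On a graph $\Gamma$ with adjacency matrix $A$ and graph distance $\mathrm d$, we take the Hamiltonian of Ref. [7],

$$H=A+\sum_x\epsilon_x|x\rangle\langle x| ,\tag{2}$$

with independent $\epsilon_x$ uniform on $[-W/2,W/2]$. We write $\mathbb E$ for the disorder average.

Call a bounded-degree graph $\Gamma$ an *inflation* of a graph $X$ if its sites split into connected cells $C_v$, $v\in X$, of bounded size, with $C_u$ and $C_v$ adjacent exactly when $u$ and $v$ are. Contracting the cells gives back $X$, so the two graphs are roughly isometric. They share volume growth and any two-sided Gaussian or sub-Gaussian heat-kernel bounds [17,18]. They also have comparable low-frequency mode counts [Supplemental Material (SM), Sec. IV].

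We now define base lattices $X_{d_S}$ in the spirit of Laakso spaces [19]. Set $X_2=\mathbb Z^2$ and $X_3=\mathbb Z^3$. For $d_S=2+\theta$ with $0<\theta<1$, fix a large integer $n=n(\theta)$ and put

$$s_k=2^{nk},\qquad h_k=2^{\lfloor\theta nk\rfloor}.$$

Let $Y$ have sites $(a,z)\in\mathbb Z\times\mathbb Z_{\ge0}$ and all horizontal bonds. For $z\ge1$, let $k$ be the largest integer with $h_k\mid z$. Join $(a,z-1)$ to $(a,z)$ exactly when

$$a\equiv\begin{cases}0,& z/h_k\text{ even},\\ \lfloor s_k/2\rfloor,& z/h_k\text{ odd},\end{cases}\pmod{s_k}.$$

Finally, set $X_{d_S}=\mathbb Z\times Y$. For $d_S>2$ this lattice contains every site of a half-space, so its Euclidean Hausdorff dimension is $d_H=3$.

**Proposition.** On every inflation of $X_{d_S}$, graph balls of radius $r$ contain $\asymp r^{d_S}$ sites. The lazy random walk satisfies, for $t\ge\max\{1,\mathrm d(x,y)\}$,

$$c\,t^{-d_S/2}e^{-C\,\mathrm d(x,y)^2/t}\le P_t(x,y)\le C\,t^{-d_S/2}e^{-c\,\mathrm d(x,y)^2/t}. \tag{3}$$

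The proof is in SM Sec. IV.

*Absence of mobility edges on 3D fractals.—* We measure the spreading of a wave packet by

$$\Phi(x,y)=\sup_{t\in\mathbb R}|\langle y|e^{-iHt}|x\rangle| .$$

**Theorem 1.** Every connected graph $X$ of bounded degree has an inflation $\Gamma$, and a constant $\kappa>0$, such that

$$\mathbb E\sum_y e^{\kappa\,\mathrm d(x,y)}\,\Phi(x,y)<\infty\qquad\text{for all }x\in\Gamma\text{ and all }W>0. \tag{4}$$

For each $W>0$, $H$ therefore almost surely has an orthonormal basis of exponentially decaying eigenstates. If $X$ is a subgraph of $\mathbb Z^3$, then $\Gamma$ can be chosen as a subgraph of $\mathbb Z^3$, with $C_v$ inside a cube of fixed side $m$ around $mv$.

Neither $\Gamma$ nor $\kappa$ depends on $W$. Taking $X=X_{d_S}$ gives Eq. (1).

The construction uses two building blocks.

- An *$\ell$-skeleton* is a graph of degree at most 4 in which every path or cycle that starts and ends at a junction has length at least $\ell$. A junction is a site of degree at least 3. Subgraphs of $\ell$-skeletons are $\ell$-skeletons.
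- A *tooth* is empty, a finite path, or a comb, meaning a finite path with one extra leaf at each site. A nonempty tooth is attached to a skeleton site by one bond from the first site of its path.

Write $G_\Lambda(x,y;E)=\langle x|(H_\Lambda-E)^{-1}|y\rangle$, where $H_\Lambda$ is the restriction of $H$ to a finite set $\Lambda$. For fixed real $E$, all these inverses exist almost surely.

**Lemma 1 (opaque materials).** There are teeth $T_0,\dots,T_{J-1}$ and positive constants $\mu,C,\ell_0$ with the following property. For every $W>0$ and $E\in\mathbb R$ there is a $j$ such that

$$\mathbb E|G_S(x,y;E)|^{1/4}\le Ce^{-\mu\,\mathrm d(x,y)} \tag{5}$$

whenever $S$ is a finite $\ell$-skeleton, $\ell\ge\ell_0$, carrying $T_j$ on every site.

The proof is in SM Sec. I. Below a threshold $W_0$, a resonant tooth opens a gap at $E$. Above $W_0$, the wires between junctions localize the wave. The gaps do not shrink as $\ell$ grows. We can therefore fix $W_0$ first and $\ell$ afterwards, so that the two regimes cover all $W>0$.

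Call two sites $x,y$ *$(w,M)$-shielded* if, for every $j$, the sites of $\Gamma$ split into an inside $I\ni x$, a wall $S$, and an outside $O\ni y$ such that:

- no bond joins $I$ to $O$;
- $S$ is a finite $\ell$-skeleton, $\ell\ge\ell_0$, carrying $T_j$ on every site;
- at most $M$ bonds leave $S$;
- every path in $S$ from a neighbor of $I$ to a neighbor of $O$ has length at least $w$.

**Lemma 2 (shielding).** Suppose that $\Gamma$ has degree at most 6 and that $x,y$ are $(w,M)$-shielded. Then

$$\mathbb E\,\Phi(x,y)\le C_W\,M\,e^{-\mu w/6}, \tag{6}$$

where $C_W$ depends only on $W$. For finite $\Gamma$, the same bound holds for the eigenstate correlator $Q(x,y)=\sum_\alpha|\psi_\alpha(x)\psi_\alpha(y)|$.

The proof is in SM Sec. II.

*Proof of Theorem 1.* Fix $\ell\ge\ell_0$ with $9^{1/\ell}\le e^{\mu/(72J)}$.

Replace each site $v\in X$ by a path with $\deg v$ marked sites, spaced $\ell$ apart. Replace each bond $uv$ by a path of length $\ell$ between a marked site of $u$ and one of $v$, using each marked site once. Assign the interior of that path to either cell. The result is an $\ell$-skeleton and an inflation of $X$. For $X\subset\mathbb Z^3$, use instead the skeleton of SM Sec. III, which has room for any choice of teeth.

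Let $|u|$ be the skeleton distance from a fixed root. The $i$th shell consists of the sites with $2^{i/J}\le|u|<2^{(i+1)/J}$. Attach $T_{i\bmod J}$ to each of its sites, and let tooth sites inherit the value of $|u|$. This defines $\Gamma$.

A self-avoiding skeleton path of $r$ steps meets at most $1+r/\ell$ junctions. Hence at most $4\cdot3^{1+r/\ell}$ such paths start at a given site. It follows that at most $C(r+1)3^{r/\ell}$ sites of $\Gamma$ have $|u|\le r$.

Suppose $r=|y|\ge\max\{4|x|,6J\}$, and consider the last $J$ shells whose outer radius is at most $r$. They carry all $J$ teeth, and their inner radii exceed $r/4$. Each has thickness at least $(2^{1/J}-1)r/4\ge r/(6J)$. Thus $x$ and $y$ are shielded with $w=r/(6J)-2$ and $M=C(r+1)3^{r/\ell}$. Lemma 2 gives

$$\sum_{|y|=r}\mathbb E\,\Phi(x,y)\le C_W(r+1)^2\,9^{r/\ell}e^{-\mu r/(36J)}\le C_W(r+1)^2e^{-\mu r/(72J)} .$$

This proves Eq. (4) with $\kappa=\mu/(100J)$.

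By Eq. (4) and the RAGE theorem, the spectrum is almost surely pure point. Time averaging shows that each eigenprojection $\Pi$ satisfies $|\langle y|\Pi|x\rangle|\le\Phi(x,y)$. Orthonormalizing the vectors $\Pi|x\rangle$ gives the required basis. ∎

Theorem 1 also applies to Sierpiński carpet graphs and to the Bethe and hyperbolic lattices. It applies as well to Barlow's graphs, which realize every possible pair of volume and walk exponents [19].

*Homogeneous lattices and finite-size behavior.—* The lattice just built has a distinguished center and is altered everywhere. In three dimensions both features can be removed.

For a subgraph $X\subset\mathbb Z^3$, let $X^{[m]}$ be its magnification. Each site becomes a full cube of side $m$, and each bond becomes the $m^2$ bonds between two cubes. In particular, $(\mathbb Z^3)^{[m]}=\mathbb Z^3$. We write $\|\cdot\|_\infty$ for the maximum norm.

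On a finite lattice of $N$ sites we use the diagnostic of Ref. [7],

$$D_2=-\frac{\ln\sum_x|\psi(x)|^4}{\ln N}\in[0,1].$$

**Theorem 2.** There is an integer $m$ with the following property. For every $\varepsilon>0$ and every connected subgraph $X\subset\mathbb Z^3$, there is a random inflation $\Gamma\subset X^{[m]}$ of $X$. It keeps each site and bond of $X^{[m]}$ with probability at least $1-\varepsilon$. Its cell types come from a translation-invariant random field on $\mathbb Z^3$ that does not depend on $X$. Moreover:

(a) For almost every $\Gamma$, all $W>0$, all $\beta<1$ and all $x$,

$$\mathbb E\sum_ye^{\|x-y\|_\infty^\beta}\,\Phi(x,y)<\infty .$$

In particular, the spectrum is almost surely pure point.

(b) For finite $X$, let $\langle D_2\rangle$ be the average over eigenstates, disorder and $\Gamma$. For every $W>0$, $\langle D_2\rangle\to0$ as $|X|\to\infty$, uniformly in $X$.

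*Proof.* Put $L_k=2^{k^2}$. For each $k\ge k_0$, take the three families of coordinate planes with spacing $L_k$. Shift them by a uniform element of $\{0,\dots,L_k-1\}^3$, independently for different $k$. Let $\Delta_k(v)$ be the distance from $v$ to these planes. Then

$$\Pr\big[\Delta_k(v)\le(J+1)L_{k-1}\big]\le CJ\,4^{-k}. \tag{7}$$

By the Borel–Cantelli lemma, there is almost surely a least $k(v)\ge k_0$ such that this event fails for all $k\ge k(v)$.

If $\Delta_k(v)\ge JL_{k-1}$ for all $k\ge k_0$, keep the full cube at $v$. Otherwise take the largest $k$ with $\Delta_k(v)<JL_{k-1}$, and use the skeleton cell of SM Sec. III with tooth $T_j$, where $j=\lfloor\Delta_k(v)/L_{k-1}\rfloor$. Along each bond of $X$, two full cubes keep all $m^2$ connecting bonds, and any other pair keeps the single skeleton bond. By Eq. (7), the deletion probabilities are below $\varepsilon$ once $k_0$ is large.

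Let $x\in C_v$ and $k\ge k(v)$. The closed level-$k$ grid cube containing $v$ lies within distance $L_k$ of $v$. On it, $\Delta_l>JL_{l-1}$ for every $l>k$, so no higher level alters its cells. Its layer

$$jL_{k-1}\le\Delta_k<(j+1)L_{k-1}$$

is therefore a wall carrying $T_j$. Hence $x$ is shielded from every cell outside that cube, with $w=L_{k-1}-1$ and $M=6(L_k+1)^3$.

For $y\in C_u$, apply Lemma 2 with the $k$ for which $L_k<\|u-v\|_\infty\le L_{k+1}$. Since $L_{k-1}=L_{k+1}^{1-o(1)}$, every $\beta<1$ satisfies

$$\mathbb E\,\Phi(x,y)\le C_{W,\beta}\,e^{-\|x-y\|_\infty^\beta}\quad\text{if }\|x-y\|_\infty>R_x:=m(L_{k(v)}+1). \tag{8}$$

The same bound holds for $Q$ when $\Gamma$ is finite. Using Eq. (8) with an exponent slightly above $\beta$ proves (a).

For (b), fix $r$ and set

$$b_\alpha=\sum_{\|x-y\|_\infty>r}|\psi_\alpha(x)|^2|\psi_\alpha(y)|^2 .$$

Then $1-b_\alpha\le(2r+1)^3\sum_x|\psi_\alpha(x)|^4$. Treating the cases $b_\alpha\le\frac12$ and $b_\alpha>\frac12$ separately gives

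$$D_2(\psi_\alpha)\le2b_\alpha+\frac{\ln[2(2r+1)^3]}{\ln N}.$$

Each site $x$ contributes at most $1$ to $\sum_\alpha b_\alpha$, and also at most $\sum_{\|x-y\|_\infty>r}Q(x,y)$. Use the first bound when $R_x>r$ and Eq. (8) otherwise. Since $|X|\le N\le m^3|X|$,

$$\limsup_{|X|\to\infty}\langle D_2\rangle\le2m^3\Pr[R_0>r]+C_W\sum_{\|y\|_\infty>r}e^{-\|y\|_\infty^{1/2}} .$$

The right side vanishes as $r\to\infty$. ∎

For $X=\mathbb Z^3$, Theorem 2 destroys the extended states of Ref. [3] by deleting an arbitrarily small density of sites and bonds, while Eq. (3) continues to hold with $d_S=3$. Part (b) applies to every cluster of Ref. [7]: each has an inflation, with a comparable low-frequency mode count, that lies on the localized side of this diagnostic for every $W>0$.

*Main conclusions.—* Complete localization occurs in every rough-isometry class of connected bounded-degree graphs. In three dimensions it occurs at every $d_S\in[2,3]$, even with uniform Gaussian diffusion. No condition on spectral, Hausdorff or walk dimension can therefore guarantee a mobility edge. Any formula for $W_c(d_S)$ or $\nu(d_S)$ needs additional hypotheses on the microscopic structure.

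These theorems do not contradict the numerical data of Ref. [7], and they do not decide whether its unmodified clusters have a transition in the thermodynamic limit. Our lattices are not periodic, the cell size is not optimized, and the bound (4) is not uniform in $x$ or $W$. It remains open which local conditions, added to $d_S>2$, force a transition.

## Supplemental Material

We prove Lemma 1 in (I) and Lemma 2 in (II). Section (III) embeds the construction in $\mathbb Z^3$, and (IV) treats classical diffusion.

We repeatedly use the elementary bound

$$\mathbb E|\epsilon-a|^{-s}\le\frac{(2/W)^s}{1-s},\qquad a\in\mathbb R,\ 0<s<1. \tag{S1}$$

### (I) Opaque materials

**Step 1: a gap at each energy.** Let $\ell\ge5$. On an $\ell$-skeleton, set $\phi=1$ at junctions, $\phi=3/5$ at their neighbors, and $\phi=3/7$ elsewhere. In these three cases $A\phi$ is at most $12/5$, $10/7$ and $36/35$, respectively. Thus $A\phi\le\frac{12}5\phi$, and the Schur test gives $\|A\|\le12/5$. The empty tooth $T_0$ therefore leaves a gap at every $|E|>12/5$.

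Now attach one nonempty tooth $T$ to every site of a finite skeleton. Following Ref. [12], diagonalize the skeleton. The clean operator becomes a direct sum of matrices $B_\tau$ with $|\tau|\le12/5$. Here $B_\tau$ describes $T$ attached to one site of energy $\tau$, and

$$\det(E-B_\tau)=(E-\tau)\chi_T(E)-\chi_{T'}(E). \tag{S2}$$

In this formula $\chi$ is the characteristic polynomial, and $T'$ is $T$ without its first site.

For $|E|<2$, write $E=2\cos\vartheta$ and take a path of $n$ sites. Then

$$\chi_T=\frac{\sin(n+1)\vartheta}{\sin\vartheta},\qquad\chi_{T'}=\frac{\sin n\vartheta}{\sin\vartheta}.$$

For $2\le|E|\le12/5$, we have $|E-1/E|<2$. Write $E-1/E=2\cos\vartheta$ and take a comb whose path has $n$ sites. Eliminating the leaves gives the same two expressions, each multiplied by $E^n$.

In both cases $0<\vartheta<\pi$. We can choose $n\ge1$ to make $|\sin(n+1)\vartheta|$ arbitrarily small, and then $|\sin n\vartheta|$ is close to $\sin\vartheta>0$. With such an $n$, the determinant (S2) is nonzero for all $|\tau|\le12/5$. By compactness, $E$ has a positive distance from the spectra of all these $B_\tau$. That distance does not depend on the skeleton or on $\ell$.

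**Step 2: weak disorder.** Cover $[-7,7]$ by finitely many of these gaps, and use $T_0$ outside that interval. We obtain teeth $T_0,\dots,T_{J-1}$ and a $\delta>0$ such that every real $E$ is at distance at least $2\delta$ from the clean spectrum for some $T_j$.

Put $W_0=2\delta$. For $W\le W_0$, we then have $\|(H_S-E)^{-1}\|\le1/\delta$ for every realization of the disorder.

Choose $\mu_1>0$ with $5(e^{\mu_1}-1)\le\delta/2$. Degrees in $S$ are at most 5, so conjugation by $e^{\mu_1\mathrm d(x,\cdot)}$ changes $H_S$ by at most $\delta/2$ in norm. This is the Combes–Thomas argument, and it gives

$$|G_S(x,y;E)|\le(2/\delta)\,e^{-\mu_1\mathrm d(x,y)} .$$

Thus Eq. (5) holds for $W\le W_0$.

**Step 3: a single wire.** Let $W\ge W_0$, and let $a_1,\dots,a_r$ be arbitrary real numbers. Define

$$g_r=(\epsilon_r+a_r)^{-1},\qquad g_i=(\epsilon_i+a_i-g_{i+1})^{-1}.$$

We claim that

$$\mathbb E\prod_{i=1}^r|g_i|^{1/4}\le C_1e^{-\gamma r}, \tag{S3}$$

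where $C_1\ge1$ and $\gamma>0$ depend only on $W_0$. We use the method of Ref. [15].

On $L^2(\mathbb R)$, let $K$ be convolution with the density of $\epsilon$. Let $(Uf)(\xi)=f(-1/\xi)/|\xi|$, which is unitary. Put

$$b=\sup_{u\ge\pi W_0/64}\left|\frac{\sin u}{u}\right|<1,\qquad q^2=1-\frac{1-b^2}{16}.$$

We first show that $\|KUK\|\le q$. Split any $f$ with $\|f\|\le1$ into its Fourier parts $f_<$ and $f_>$, with frequencies of modulus below and above $\pi/32$. Cauchy–Schwarz and Plancherel give

$$\|\mathbf 1_{[-1,1]}f_<\|\le\tfrac14,\qquad(1-b^2)\|f_>\|^2\le1-\|Kf\|^2 .$$

Suppose that $\|f\|=1$ and $\|KUKf\|>q$, and set $h=Kf$. Then $\|h\|>q$, so $\|h_>\|\le\|f_>\|\le\frac14$. Likewise $\|(Uh)_>\|\le\frac14$. Both $h$ and $Uh$ therefore have norm at most $\frac12$ on $[-1,1]$. But $U$ exchanges this interval with its complement, so $\|h\|^2\le\frac12<q^2$. This is a contradiction.

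Next define weighted densities by

$$f_i(\xi)\,d\xi=\mathbb E\Big[\prod_{j>i}|g_j|\,;\ 1/g_i\in d\xi\Big].$$

We have $\|f_r\|=W^{-1/2}$. A change of variables shows that $f_i$ is the translate of $KUf_{i+1}$ by $a_i$. Translations commute with $K$, so

$$\|f_1\|\le q^{\lfloor(r-1)/2\rfloor}W_0^{-1/2}.$$

Set $Z=(1+g_1^{-2})^{-1/2}\prod_{j\ge2}|g_j|$. Then

$$\mathbb EZ=\int\frac{f_1(\xi)\,d\xi}{\sqrt{1+\xi^2}}\le\sqrt\pi\,\|f_1\| .$$

Since $\prod_j|g_j|\le Z(1+|g_1|)$, Hölder's inequality gives

$$\mathbb E\prod_j|g_j|^{1/4}\le(\mathbb EZ)^{1/4}\big[\mathbb E(1+|g_1|)^{1/3}\big]^{3/4}.$$

The last factor is bounded by Eq. (S1). This proves Eq. (S3). We enlarge $C_1$ so that it also bounds the right side of Eq. (S1) for $s=1/4$ and $W\ge W_0$.

**Step 4: all remaining disorder strengths.** For $W\ge W_0$, use the bare skeleton. For $x\ne y$,

$$G_S(x,y)=-G_S(x,x)\sum_{x'\sim x}G_{S\setminus x}(x',y).$$

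Iterating this identity gives a sum over self-avoiding paths $x=x_0,\dots,x_n=y$:

$$G_S(x,y)=\sum_{\rm paths}(-1)^n\prod_{i=0}^ng_i,\qquad g_i=G_{S\setminus\{x_0,\dots,x_{i-1}\}}(x_i,x_i).$$

Call the endpoints and junctions on a path *special*. There are at most $3+n/\ell$ special sites. The other sites form at most $2+n/\ell$ runs, on which $g_i=(\epsilon_{x_i}-E-g_{i+1})^{-1}$.

Each $g_i$ is independent of the potentials at earlier sites of the path. We can therefore average special sites and runs in their order along the path. A special site costs at most $C_1$, by Eq. (S1). A run is bounded by Eq. (S3), with the next factor $g$ absorbed into $a_r$.

There are at most $4\cdot3^{1+n/\ell}$ paths of $n$ steps from $x$, so

$$\mathbb E|G_S(x,y)|^{1/4}\le\sum_{n\ge\mathrm d(x,y)}4\cdot3^{1+n/\ell}\,C_1^{6+2n/\ell}\,e^{-\gamma(n-2-n/\ell)} .$$

Choose $\ell_0\ge5$ with $(3C_1^2e^\gamma)^{1/\ell_0}\le e^{\gamma/2}$. For $\ell\ge\ell_0$, the sum is at most $Ce^{-\gamma\mathrm d(x,y)/2}$. Lemma 1 follows with $\mu=\min\{\mu_1/4,\gamma/2\}$. ∎

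### (II) From walls to localization

We use the standard a priori bound [20, Lemma B.1]: for every finite $\Lambda$, all $x,y\in\Lambda$ and all $E$,

$$\mathbb E|G_\Lambda(x,y;E)|^{1/4}\le C_W . \tag{S4}$$

Take a finite $\Lambda$ containing $x$, $y$ and all $J$ walls, and restrict $I$ and $O$ to $\Lambda$. Given $E$, select the wall $S$ supplied by Lemma 1. Two applications of the resolvent identity give

$$G_\Lambda(x,y)=\sum_{aa',\,b'b}G_{I\cup S}(x,a)\,G_S(a',b')\,G_\Lambda(b,y).$$

Here $aa'$ runs over the bonds from $I$ to $S$, and $b'b$ runs over the bonds from $S$ to $O$. Hölder's inequality with three equal exponents, together with Eqs. (5) and (S4), yields

$$\sup_E\mathbb E|G_\Lambda(x,y;E)|^{1/12}\le C_WM^2e^{-\mu w/3}. \tag{S5}$$

We pass to eigenstates by Aizenman's rank-one argument [16]. The spectrum of $H_\Lambda$ is almost surely simple, because its discriminant is a nonzero polynomial in the potentials.

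Fix all potentials, and then vary $\epsilon_x$ from its value $v_0$ to $v\in[-W/2,W/2]$. Apart from finitely many exceptional energies, an eigenpair $(\lambda,\psi)$ with $\psi(x)\ne0$ satisfies

$$\psi(y)=(v_0-v)\,\psi(x)\,G_\Lambda(y,x;\lambda),\qquad d\lambda=|\psi(x)|^2\,dv,$$

where $G_\Lambda$ is evaluated at $v_0$. Setting $y=x$ shows that each $\lambda$ arises from at most one $v$. Change variables from $v$ to $\lambda$, use $|v-v_0|\le W$, and average. For $s=1/12$ this gives

$$\mathbb E\sum_\alpha|\psi_\alpha(x)|^{2-s}|\psi_\alpha(y)|^s\le W^{s-1}\int_{|E|\le6+W}\mathbb E|G_\Lambda(x,y;E)|^s\,dE. \tag{S6}$$

Hölder's inequality gives $\sum_\alpha|\psi_\alpha(x)|^s|\psi_\alpha(y)|^{2-s}\le1$. By Cauchy–Schwarz, $Q(x,y)^2$ is therefore at most the sum on the left of Eq. (S6). Equations (S5) and (S6) now bound $\mathbb E\,Q(x,y)$ by $C_WMe^{-\mu w/6}$.

Finally, $|\langle y|e^{-iH_\Lambda t}|x\rangle|\le Q(x,y)$ for all $t$, and the propagators converge strongly as $\Lambda\uparrow\Gamma$. Fatou's lemma gives Eq. (6). ∎

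### (III) Embedding in the cubic lattice

Increase $\ell$, if necessary, so that every tooth has fewer than $2\ell$ path sites, and set $m=4\ell$. In the cube around $mv$, use local coordinates $(a,b,c)\in[-2\ell,2\ell)^3$. The skeleton consists of the three lines

$$\{(a,0,0)\},\qquad\{(-\ell,b,0)\},\qquad\{(\ell,0,c)\}.$$

Continue a line into the neighboring cube exactly when the corresponding bond belongs to $X$. The only junctions are the points $(\pm\ell,0,0)$. They have degree 4 and are at least $2\ell$ apart, so this is an $\ell$-skeleton.

Place each tooth in the plane of constant $a$ that contains its skeleton site.

- In the plane $a=-\ell$, a site with even $b$ sends its path in the $+c$ direction, with any leaves in column $b+1$. A site with odd $b$ sends its path in the $-c$ direction, with any leaves in column $b-1$.
- In the plane $a=\ell$, exchange the roles of $b$ and $c$.
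- Every other plane contains one skeleton site, which we treat as an even site.

The teeth are disjoint and stay inside the cube. Keeping only skeleton and tooth bonds gives the required subgraph of $X^{[m]}$.

### (IV) Classical diffusion

Let $\mathcal D_B(f)$ be the sum of $|f(x)-f(y)|^2$ over the bonds in $B$, and let $f_B$ be the mean of $f$ on $B$.

**Inflations.** Let $\bar f$ denote the cell averages of $f$. Since the cells are connected and bounded,

$$\mathcal D_X(\bar f)\le C\mathcal D_\Gamma(f),\qquad\sum_v\sum_{x\in C_v}|f(x)-\bar f(v)|^2\le C\mathcal D_\Gamma(f). \tag{S7}$$

For a finite graph, let $\mathcal N(\lambda)$ count the Laplacian eigenvalues up to $\lambda$. Apply the min–max principle, using functions constant on cells in one direction and Eq. (S7) in the other. This gives

$$\mathcal N_X(\lambda/C)\le\mathcal N_\Gamma(\lambda)\le\mathcal N_X(C\lambda)\qquad(\lambda\le1/C).$$

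A spectral dimension defined by mode counting is thus unchanged by inflation.

**Blocks of $Y$.** A *$k$-block* is a set $[is_k,(i+1)s_k)\times[jh_k,(j+1)h_k)$. Put $b_k=h_{k+1}/h_k$ and $\rho_k=s_k/h_k\ge1$. For large $n$, the integer $b_k$ is even, $3b_k\le2^n$, and $\rho_{k+1}/\rho_k\ge2^{(1-\theta)n-1}$.

A $(k+1)$-block is a $2^n\times b_k$ array of $k$-blocks. Vertical neighbors in this array share exactly one bond. Moving first vertically and then horizontally shows, by induction, that a $k$-block has diameter at most $2s_k$.

We claim that every $k$-block $B$ satisfies

$$|f(u)-f_B|^2\le4\rho_k\,\mathcal D_B(f)\qquad(u\in B). \tag{S8}$$

This is trivial for $k=0$. Assume it for $k$, and let $B$ be a $(k+1)$-block.

For horizontally adjacent sub-blocks, Cauchy–Schwarz along each line gives $|f_{B'}-f_{B''}|^2\le\rho_k\mathcal D_{B'\cup B''}(f)$. For vertically adjacent ones, Eq. (S8) and the connecting bond give the same bound with $12\rho_k$ in place of $\rho_k$. The block means therefore have Dirichlet sum at most $48\rho_k\mathcal D_B(f)$ on the array.

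Let $u\in B'$, and choose a $b_k\times b_k$ square $V$ of the array that contains $B'$. Effective resistances in a square grid of side $b_k$ are at most $C\ln b_k\le Cn$. Hence

$$|f_{B'}-f_V|^2\le Cn\rho_k\,\mathcal D_B(f).$$

Since $V$ has the full height of $B$, Cauchy–Schwarz along the lines also gives $|f_V-f_B|^2\le\rho_{k+1}\mathcal D_B(f)$. Altogether,

$$|f(u)-f_B|\le\left(2\sqrt{\rho_k}+\sqrt{Cn\rho_k}+\sqrt{\rho_{k+1}}\right)\sqrt{\mathcal D_B(f)} .$$

For large $n$, the bracket is at most $2\sqrt{\rho_{k+1}}$. This proves Eq. (S8).

**Balls.** Let $k\ge1$. Vertical bonds at even multiples of $h_k$ have $a\in s_k\mathbb Z$. Those at odd multiples have $a\in s_k/2+s_k\mathbb Z$. Crossing a full row of $k$-blocks therefore takes at least $s_k/2$ steps.

Given $r\ge1$, take the least $k$ with $r<s_k/2$, so that $s_k\asymp r$. The ball $\mathcal B(u,r)$ meets at most three rows and two columns of $k$-blocks. It also contains a block of width comparable to $r$, by the diameter bound. Hence $|\mathcal B(u,r)|\asymp r^{1+\theta}$.

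The $k$-blocks that meet the ball form a connected set inside $\mathcal B(u,Cr)$. Applying Eq. (S8) to each, and using $s_kh_k\rho_k=s_k^2$, gives the Poincaré inequality

$$\sum_{x\in\mathcal B(u,r)}|f(x)-f_{\mathcal B(u,r)}|^2\le Cr^2\,\mathcal D_{\mathcal B(u,Cr)}(f). \tag{S9}$$

Variance tensorizes, so $\mathbb Z\times Y$ satisfies Eq. (S9) with volume growth $r^{2+\theta}$. The corresponding facts for $\mathbb Z^2$ and $\mathbb Z^3$ are standard. The local form of Eq. (S7) transfers both properties to every inflation.

Delmotte's theorem [17] states that, on a graph of bounded degree, volume doubling and Eq. (S9) imply two-sided Gaussian bounds for the lazy walk, with prefactor $|\mathcal B(x,\sqrt t)|^{-1}$. This is Eq. (3), and the Proposition follows. ∎

## References

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] E. Abrahams, P. W. Anderson, D. C. Licciardello, and T. V. Ramakrishnan, Phys. Rev. Lett. **42**, 673 (1979).

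[3] OpenAI, *Absolutely Continuous Spectrum for Weak-Disorder Anderson Models in Dimensions at Least Three* and *Pure-Point Spectrum for the Two-Dimensional Anderson Model at Every Positive Disorder*, preprints (2026), github.com/openai/math. These results are cited for comparison and are not used in our proofs.

[4] A. Klein, Adv. Math. **133**, 163 (1998).

[5] S. Becker and I. Oltman, arXiv:2609.20798.

[6] M. Schreiber and H. Grussbach, Phys. Rev. Lett. **76**, 1687 (1996); A. Kosior and K. Sacha, Phys. Rev. B **95**, 104206 (2017).

[7] T. Li, X. Tang, S. Liu, and H. Hu, arXiv:2605.17953.

[8] L. Shou, W. Wang, and S. Zhang, arXiv:2604.01584.

[9] C. Sadel, Ann. Henri Poincaré **17**, 1631 (2016).

[10] J. Breuer, arXiv:math/0609474.

[11] P. von Soosten and S. Warzel, arXiv:1608.01602 and arXiv:1705.04884, and the work of S. Molchanov and E. Kritchevski cited there.

[12] J. H. Schenker and M. Aizenman, Lett. Math. Phys. **53**, 253 (2000).

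[13] A. Avila, Commun. Math. Phys. **288**, 907 (2009).

[14] B. Simon and T. Spencer, Commun. Math. Phys. **125**, 113 (1989).

[15] H. Kunz and B. Souillard, Commun. Math. Phys. **78**, 201 (1980).

[16] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993); M. Aizenman, Rev. Math. Phys. **6**, 1163 (1994).

[17] T. Delmotte, Rev. Mat. Iberoam. **15**, 181 (1999); M. T. Barlow, *Random Walks and Heat Kernels on Graphs* (Cambridge University Press, 2017).

[18] M. T. Barlow and R. F. Bass, Trans. Amer. Math. Soc. **356**, 1501 (2004); B. M. Hambly and T. Kumagai, Proc. Sympos. Pure Math. **72**, Part 2, 233 (2004).

[19] T. J. Laakso, Geom. Funct. Anal. **10**, 111 (2000); M. T. Barlow, Rev. Mat. Iberoam. **20**, 1 (2004).

[20] M. Aizenman, J. H. Schenker, R. M. Friedrich, and D. Hundertmark, Commun. Math. Phys. **224**, 219 (2001).
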